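\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On Residue Coordinates for Classes of Complex Polynomial Vector Fields in $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dias proved by quasiconformal surgery that each combinatorial class of monic and centered polynomial vector fields is real analytically parametrized by $\HH^s\times\R_+^h$, and that the parametrization extends holomorphically. We give a short proof based on the residue theorem and the inverse function theorem, with an explicit domain for the extension. We show that this domain can be given uniform width exactly when no homoclinic separatrix borders an $\alpha\omega$-zone.\newline
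The appendix uses the same lemmas to show that the parametrization is a bijection, so that neither surgery nor uniformization is needed at any stage.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 37F75, 34C23, 34C37, 30F30.}}

\section{Introduction}
Let $\Xi_d\simeq\C^{d-1}$, $d\geq2$, be the space of vector fields $P(z)\frac{d}{dz}$ with $P$ monic and centered of degree $d$. We write $P$ for the vector field as well. Its trajectories are the solutions of $\dot z=P(z)$ in real time. The arrangement of the separatrices divides $\Xi_d$ into finitely many \emph{combinatorial classes}. The main theorem of Dias \cite[Theorem 2.1]{D14} says that each class is a real analytic cell whose coordinates are integrals of $dz/P$. We will give an elementary proof of this theorem.

We first recall the phase portrait of a single vector field. The facts stated here and in Section \ref{zones} can be found in \cite{DES} and \cite[Section 2]{BD}. Near $\infty$ there is a coordinate $u_P(z)=z+O(1/z)$, holomorphic in $P$, defined by
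\begin{equation}\label{infty}
\int_\infty^z\frac{dw}{P(w)}=-\frac{u_P(z)^{1-d}}{d-1}.
\end{equation}
The \emph{separatrix} $s_\ell$, $\ell=0,\dots,2d-3$, is the trajectory which follows the ray $\arg u_P=\pi\ell/(d-1)$. It leaves $\infty$ if $\ell$ is odd, and it arrives at $\infty$ if $\ell$ is even. The sectors between these rays are the \emph{ends}. For large $r$, locally independent of $P$, put
\[
p_\ell(P)=u_P^{-1}\bigl(re^{\ii\pi\ell/(d-1)}\bigr),\qquad \delta=r^{1-d}/(d-1).
\]
The point $p_\ell(P)\in s_\ell$ is holomorphic in $P$, and the travel time between it and $\infty$ is $\delta$.

A simple zero of $P$ is a sink, a source or a center. A nonconstant trajectory defined for all positive time is periodic or tends to a sink or a multiple zero. A separatrix either \emph{lands} at a zero or is \emph{homoclinic}, that is, $s_k=s_j$ with $k$ odd and $j$ even. Every zero other than a center is a landing point. The closure of the union of the separatrices in the sphere is the \emph{separatrix graph}.

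\subsection{Zones}\label{zones}
The faces of the separatrix graph are called \emph{zones}. In the \emph{rectifying coordinate} $\int dz/P$, trajectories are horizontal and run to the right. Lengths and directions of curves will refer to this coordinate. There are three kinds of zones.
\begin{itemize}
\item A \emph{center zone}, with its center removed, is a half-infinite cylinder bounded by homoclinic separatrices.
\item A \emph{sepal zone} is an upper or lower half-plane. Its closure contains just one zero, and a zero of multiplicity $m$ has $2m-2$ sepal zones.
\item An \emph{$\alpha\omega$-zone} is a horizontal strip. Its trajectories all run from one zero to a second, different zero.
\end{itemize}
Each boundary line of a half-plane or strip consists of two landing separatrices with finitely many homoclinic ones in between. Consecutive separatrices meet at points which represent ends.

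\subsection{Transversals}
A \emph{transversal} is a straight segment in a strip, directed from an end on the lower boundary to an end on the upper boundary. Trajectories cross it only from its left to its right. The \emph{distinguished} transversal of the strip goes from the last lower end to the first upper end.

Let $P$ have $s$ strips, $h$ homoclinic separatrices and $n$ distinct zeros. The distinguished transversals $\gamma_1,\dots,\gamma_s$ and the homoclinic separatrices $\gamma_{s+1},\dots,\gamma_{s+h}$ form the \emph{flower} of $P$. They are oriented Jordan curves on the sphere which meet only at $\infty$. Throughout, an index $a$ satisfies $a\le s$ and an index $b$ satisfies $b>s$.

If $q$ of the zeros are centers, the separatrix graph has $1+n-q$ vertices, $2d-2-h$ edges and $s+q+2(d-n)$ faces. Euler's formula gives
\[
n=s+h+1,
\]
which is also the number of components of the complement of the flower. Each component contains a zero, because it either is a center zone or contains a half-trajectory tending to a zero. So each contains exactly one, as is remarked in \cite{D14}.

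\subsection{Combinatorial and Analytic Data}\label{data}
Two vector fields lie in the same class $\CC$ if the same pairs of labels are homoclinic and the same sets of labels land together. An orientation preserving homeomorphism of the sphere then matches their labelled separatrix graphs, their zeros and their flowers. It preserves multiplicities, since these are determined by the numbers of sepal zones. A zero can be recognized by the labels landing at it or, if it is a center, by the side of each homoclinic separatrix on which it lies. We use this to number the zeros $\zeta_1,\dots,\zeta_n$ consistently throughout $\CC$. Their multiplicities $m_\nu$, and the set $I_e$ of indices of the zeros to the left of $\gamma_e$, depend only on $\CC$.

The \emph{analytic invariants} of $P\in\CC$ are the numbers $\lambda_e=\int_{\gamma_e}dz/P$. We write $\alpha_a=\lambda_a$ and $\tau_b=\lambda_b$, so that
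\[
\lambda=(\alpha,\tau)\in\Lambda:=\HH^s\times\R_+^h,
\]
where $\HH$ is the upper half-plane. By the classification of Branner and Dias \cite{BD}, the map $P\mapsto\lambda$ is a bijection from $\CC$ to $\Lambda$. We denote its inverse by $G_\CC$. This bijection is also the starting point of \cite{D14}. It says nothing about continuity, and we reprove it in Appendix A.

The proof in \cite{D14} constructs $G_\CC$ by deforming the zones with piecewise affine maps and regluing them. It then applies the measurable Riemann mapping theorem with parameters \cite{AB} and Hartogs' theorem. These deformations are used in \cite{D19} to study bifurcations, and related gluings for differentials appear in \cite{Bo,BS}. We work instead with the inverse of $G_\CC$, which is a list of sums of residues. This makes the surgery unnecessary, even for the holomorphic extension: to move away from a class, we use the parametrization of a neighboring class.

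Several ingredients are known. The relation between invariants and residues goes back to \cite{DES,BD}. Gendron and Tahar \cite[Section 2.2]{GT} obtain Lemma \ref{res} from the general theory of period coordinates, whereas we prove it by partial fractions. The residue map is studied further in \cite{CMST}. Our rescaling of imaginary parts in Section \ref{ext} resembles the contraction flow used in \cite{GT}. Lemma \ref{trap} implies the theorem of Dias and Tan Lei \cite[Appendix A]{D14} on the stability of landing separatrices. Their proof uses the sectors of \cite{BT}, and ours uses the classical Leau--Fatou petal coordinate.

\section{Analytic Structure of the Loci}
Define the convex open set
\[
\Omega=\Bigl\{(\alpha,\tau)\in\C^{s+h}\ \Bigm|\ \Re\tau_b>0\text{ for all }b,\ \ \Im\alpha_a>\sum_b|\Im\tau_b|\text{ for all }a\Bigr\}\supset\Lambda .
\]

\begin{theorem}\label{main}
Every class $\CC$ is a real analytic submanifold of $\Xi_d$. The map $G_\CC:\HH^s\times\R_+^h\to\CC$ is a real analytic isomorphism, and is $\C$-analytic in the first $s$ coordinates. It is the restriction of a holomorphic immersion $\tilde G_\CC:\Omega\to\Xi_d$.
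\end{theorem}

Put $V(\epsilon)=\{\Re\tau>0,\ |\Im\tau|<\epsilon\}$. For every $\epsilon>0$, the set $\Omega$ contains $\{\Im\alpha>h\epsilon\}^s\times V(\epsilon)^h$. In \cite{D14} the domain of the extension is written as $\HH^s\times V(\epsilon)^h$ with $\epsilon$ small. There $\epsilon$ has to be allowed to shrink with the $\Im\alpha_a$, since for some classes no fixed $\epsilon$ works. Section \ref{width} identifies these classes and proves the statement with fixed $\epsilon$ for all the others.

\subsection{Residues are Coordinates}
Let $M$ be the complex manifold of $n$-tuples of distinct points $\zeta_\nu\in\C$ with $\sum m_\nu\zeta_\nu=0$. We regard a point of $M$ as the polynomial $P=\prod(z-\zeta_\nu)^{m_\nu}$ with numbered zeros, so that $\CC\subset M$. The map $M\to\Xi_d$ is an immersion, since the derivative of $P$ along a tangent vector $v$ is $-P\sum m_\nu v_\nu/(z-\zeta_\nu)$. Put
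\[
\rho_\nu(P)=2\pi\ii\Res(1/P,\zeta_\nu),\qquad \rho_I=\sum_{\nu\in I}\rho_\nu .
\]
The form $dz/P$ is holomorphic at $\infty$. So $\sum\rho_\nu=0$, and the integral of $dz/P$ over a Jordan curve on the sphere avoiding the zeros is $\rho_I$, where $I$ indexes the zeros on its left.

\begin{lemma}\label{res}
The map $\rho:M\to\{\sum\rho_\nu=0\}$ is a local biholomorphism.
\end{lemma}
\begin{proof}
Both spaces have dimension $n-1$. Let $d\rho(v)=0$, where $\sum m_\nu v_\nu=0$. The derivative of $1/P$ along $v$ is
\[
f(z)=\frac1{P(z)}\sum_\nu\frac{m_\nu v_\nu}{z-\zeta_\nu}=O(z^{-d-2}).
\]
It has no residues, so it has a rational primitive $F=O(z^{-d-1})$. The pole of $F$ at $\zeta_\nu$ has order at most $m_\nu$. Thus $PF$ is a polynomial which vanishes at $\infty$. Hence $F=0$ and $v=0$.
\end{proof}

Define $\Pi=(\rho_{I_1},\dots,\rho_{I_{s+h}}):M\to\C^{s+h}$. On $\CC$ this is the vector of analytic invariants. For a member of $\CC$, let $l_e$ and $r_e$ index the zeros in the complementary components of the flower immediately to the left and right of $\gamma_e$. For every set $I$ of indices,
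\begin{equation}\label{linear}
\rho_I=\sum_e c_e\,\rho_{I_e},\qquad c_e=\mathbf 1_I(l_e)-\mathbf 1_I(r_e)\in\{0,\pm1\}.
\end{equation}
This holds for any numbers $\rho_\nu$ with sum $0$, by the residue theorem for $\sum\rho_\nu\,dz/(z-\zeta_\nu)$ on the components indexed by $I$. So $\Pi$ and $\rho$ differ by a linear isomorphism, and \emph{$\Pi$ is a local biholomorphism}.

\subsection{Stability of Separatrices}
\begin{lemma}\label{trap}
Suppose that the trajectory of $P_0$ through $z_0\neq\zeta_0$ tends to the zero $\zeta_0$ as $t\to+\infty$. Let $(P,z_1)$ be close to $(P_0,z_0)$, and let $P$ have a zero $\zeta$ near $\zeta_0$ of the same multiplicity $m$. Then the trajectory of $P$ through $z_1$ tends to $\zeta$. The same holds as $t\to-\infty$.
\end{lemma}
\begin{proof}
Translate the zero to $0$. Then $P=cz^m(1+O(z))$, uniformly in $P$, with $c\neq0$ continuous in $P$. If $m=1$, then $\Re c<0$, and $E=-\log|z|$ satisfies $\dot E=-\Re c+O(z)$. If $m\geq2$, then $E=-\Re\bigl(z^{1-m}/((m-1)c)\bigr)$ satisfies $\dot E=1+O(z)$. In either case $\dot E$ has a positive lower bound on a fixed punctured disk about $0$, and this disk contains $\{E>R\}$ for some fixed $R$. So every trajectory which enters $\{E>R\}$ has $E\to+\infty$ and tends to $0$. The given trajectory of $P_0$ eventually stays in the disk, so $E>R$ at some finite time. This is an open condition on $(P,z_1)$. For $t\to-\infty$, replace $P$ by $-P$.
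\end{proof}

\begin{lemma}\label{hom}
Let $P_0\in M$ have a homoclinic separatrix $\gamma=s_k=s_j$, and let $I$ index the zeros on its left. Let $P\in M$ be close to $P_0$.
\begin{itemize}
\item[i.] If $\rho_I(P)$ is real, then $s_k(P)=s_j(P)$, and $I$ indexes the zeros on its left.
\item[ii.] Otherwise, a vertical segment of length $|\Im\rho_I(P)|$ joins $s_k(P)$ to $s_j(P)$, and $s_k(P)\neq s_j(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z_P(t)$ solve $z'=P(z)$ in complex time, with $z_P(0)=p_k(P)$. For some $T_0>0$ we have $z_{P_0}(T_0)=p_j(P_0)$, and $z_P(t)$ is holomorphic for $P$ near $P_0$ and $t$ near $[0,T_0]$. By the implicit function theorem, $z_P(T)=p_j(P)$ for some $T=T(P)$ close to $T_0$. Follow $s_k(P)$ from $\infty$ to $p_k(P)$, then $z_P([0,T])$, then $s_j(P)$ back to $\infty$. This loop is uniformly close to $\gamma$ on the sphere, so it is homotopic to $\gamma$ in the complement of the zeros. Therefore
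\[
T+2\delta=\rho_I(P).
\]
If $T$ is real, the loop is a homoclinic separatrix, and the homotopy gives i. If not, $z_P([\Re T,T])$ is the required vertical segment. It crosses all trajectories in the same sense, so it cannot meet a homoclinic separatrix twice, the latter being a Jordan curve on the sphere. This gives ii.
\end{proof}

\begin{proposition}\label{local}
Let $P_0\in\CC$, and let $P\in M$ be close to $P_0$. Then $P\in\CC$ if and only if $\Pi(P)\in\Lambda$. In that case the zeros of $P$ carry the numbering of $\CC$, so that $\Pi(P)$ is its vector of analytic invariants.
\end{proposition}
\begin{proof}
By Lemma \ref{trap}, applied to the points $p_\ell$, each landing separatrix continues to land at the zero with the same number. By Lemma \ref{hom}, all the homoclinic pairs persist if and only if the last $h$ coordinates of $\Pi(P)$ are real. They then keep the same zeros on their left, so the numbering is that of Section \ref{data}.
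\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first part]
A member of $\CC$ which is close to $P_0$ in $\Xi_d$ has exactly $n$ distinct zeros, so no zero of $P_0$ has split. It therefore comes from a point of $M$ close to $P_0$. By Proposition \ref{local}, the class $\CC$ is given near $P_0$ by the equations $\Im\tau=0$ in the holomorphic chart $\Pi$ of $M$, and $G_\CC$ is the restriction to $\Lambda$ of the inverse of this chart. This proves everything except the extension to the whole of $\Omega$.
\end{proof}

\subsection{Holomorphic Extension}\label{ext}
\begin{lemma}\label{signs}
Let $P\in M$ be close to $P_0\in\CC$. Let $I$ index the zeros to the left of a loop $\gamma$ of the flower of $P$, and let $c$ be given by \eqref{linear}. Then $c_a\in\{0,1\}$ for all $a$. If $\gamma$ is homoclinic, then $c_a=0$ for all $a$.
\end{lemma}
\begin{proof}
The strip of $\gamma_a$ contains a trajectory of $P_0$ from $\zeta_{l_a}$ to $\zeta_{r_a}$. By Lemma \ref{trap}, $P$ has such a trajectory too. It cannot cross a homoclinic separatrix of $P$, and it can cross a transversal of $P$ only from left to right.
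\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, second part]
Given $\lambda=(\alpha,x+\ii y)\in\Omega$, put $\lambda^t=(\alpha,x+\ii ty)$ for $0\le t\le1$. We lift this path by $\Pi$ to a path $P_t$ in $M$, starting at $P_0=G_\CC(\lambda^0)$.

A lift exists on a short interval $[0,t_0]$, because $\Pi$ is a local biholomorphism. Let $\CC'$ be the class of $P_{t_0}$, with its zeros numbered as those of $P_{t_0}$, and let $\Lambda'$ be its space of invariants. By \eqref{linear}, its map $\Pi'$ equals $A\Pi$ for an invertible matrix $A$, and the rows $c$ of $A$ satisfy Lemma \ref{signs} if $t_0$ is small. We claim that $A\lambda^t\in\Lambda'$ for $t_0\le t\le1$.
\begin{itemize}
\item If some $c_a=1$, the row belongs to a transversal, and
\[
\Im(c\cdot\lambda^t)\geq\Im\alpha_a-\sum_b|y_b|>0.
\]
\item If all $c_a=0$, then $c\cdot\lambda^t=\sum c_bx_b+\ii t\sum c_by_b$. This lies in $\HH$, respectively $\R_+$, for every $t>0$ as soon as it does for $t=t_0$.
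\end{itemize}
The claim follows. By the first part of the proof, $G_{\CC'}$ is a continuous map to $M$. So $P_t=G_{\CC'}(A\lambda^t)$ continues the lift up to $t=1$.

Set $\tilde G_\CC(\lambda)=P_1$. Lifts by a local homeomorphism of manifolds are unique. They depend continuously on the path and the starting point, as one sees by covering a lift with finitely many charts. So $\tilde G_\CC:\Omega\to M$ is a continuous right inverse of the local biholomorphism $\Pi$, and hence a holomorphic immersion. For $\lambda\in\Lambda$ the path is constant, so $\tilde G_\CC$ extends $G_\CC$.
\end{proof}

\begin{corollary}
Each class is a connected manifold of real dimension $2s+h$ and real codimension $2(d-n)+h$. It is foliated by complex submanifolds of dimension $s$.
\end{corollary}

\section{No Uniform Width}\label{width}
This section is not needed for Theorem \ref{main}. It explains why the width of $\Omega$ depends on $\alpha$. Consider a class of cubics with a source, a sink and a center, so that $s=h=1$. Up to sign, the numbers $\rho_\nu=2\pi\ii/P'(\zeta_\nu)$ are $\alpha$, $\tau$ and $\alpha+\tau$. The discriminant of $G_\CC(\alpha,\tau)$ is therefore
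\[
\pm\frac{(2\pi\ii)^3}{\alpha\tau(\alpha+\tau)},
\]
which has poles in $\HH\times V(\epsilon)$ for every $\epsilon>0$. The general situation is as follows.

\begin{proposition}
If no homoclinic separatrix of $\CC$ borders an $\alpha\omega$-zone, then $G_\CC$ extends to a holomorphic map $\HH^s\times V(\epsilon)^h\to\Xi_d$ for every $\epsilon>0$. Otherwise it does so for no $\epsilon>0$.
\end{proposition}
\begin{proof}
We will apply the earlier results to rotated fields $e^{\ii\theta}P$, which become monic after a rotation of $z$.

Suppose that no homoclinic separatrix borders a strip. The bound on $\sum|\Im\tau_b|$ was used in Section \ref{ext} only for rows $c$ with some $c_a=1$. So it is enough to show that, in Lemma \ref{signs}, such a row has $c_b=0$ for all $b$. There are finitely many possible rows of this kind, and each has $c\cdot\Pi(P_0)\in\HH$. Hence for some $\theta>0$ and all $P$ near $P_0$, the direction of the corresponding transversal $\gamma$ lies in $(\theta,\pi-\theta)$. The zones on both sides of $\gamma_b$ are half-planes or half-cylinders. So the straight lines of directions $\theta$ and $\pi-\theta$ through a point of $\gamma_b$ both run from $\zeta_{r_b}$ to $\zeta_{l_b}$. By Lemma \ref{trap} for the rotated fields, $P$ has two such lines as well. The first can cross $\gamma$ only from left to right, and the second only from right to left. Thus $c_b=0$.

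Now suppose that a homoclinic separatrix borders the strip of $\gamma_a$. Choose one, $\gamma_b$, which is adjacent in that strip to an endpoint of $\gamma_a$. The strip then has a transversal $\sigma$ with integral $\alpha_a+\tau_b$. If $I$ indexes the zeros to the left of $\sigma$, then $\rho_I=\Pi_a+\Pi_b$ on $\CC$, and by linearity on all of $M$. Fix $0<\eta<\min(\epsilon,1)$, and define $\lambda^t$ by
\[
\alpha_a=-1+\ii\eta,\qquad\tau_b=1-\ii t\eta,
\]
with the other $\alpha$'s equal to $\ii$ and the other $\tau$'s equal to $1$. For $0\le t<1$ we have $\lambda^t\in\Omega$, and $P_t=\tilde G_\CC(\lambda^t)$ satisfies $\rho_I(P_t)=\ii\eta(1-t)$.

The curve $\sigma$ is homoclinic for $\ii P_0$. By Lemma \ref{hom}, for small $t_0>0$ the field $P_{t_0}$ has a vertical loop $\sigma'$ through $\infty$, of length $\eta(1-t_0)$, with the same set $I$. This loop meets the trajectory from $\zeta_{l_a}$ to $\zeta_{r_a}$ found in Lemma \ref{signs}. That trajectory lies in a strip whose distinguished transversal has $c_a=1$, so the strip has height at least $\eta(1-t_0)$. Hence $\sigma'$ is a transversal of this strip. By Section \ref{ext}, all $P_t$ with $t_0\le t<1$ lie in one class. Each therefore has a transversal with the same set $I$, whose length is $\eta(1-t)$.

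By \eqref{infty}, transversals have length at least $\delta$, locally uniformly in $P$. So $P_t$ has no limit in $\Xi_d$ as $t\to1$. An extension to $\HH^s\times V(\epsilon)^h$ would agree with $\tilde G_\CC$ on the convex intersection of the two domains, and would supply such a limit.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Appendix A. The Analytic Invariants Give a Bijection}
The proofs of Lemmas \ref{res}, \ref{trap}, \ref{hom} and Proposition \ref{local} make no use of the bijection of \cite{BD}. We now deduce it from them. The uniqueness argument is the usual one (compare \cite{DES,BD}), and existence follows by the continuity method.

\begin{theorem}
For every class $\CC$, the map $\Pi:\CC\to\Lambda$ is bijective.
\end{theorem}
\begin{proof}
If $P,Q\in\CC$ have the same invariants, then their rectified zones, with the ends marked, differ by translations. These translations agree along the separatrices, since they preserve time measured from $\infty$. They give a conformal conjugacy from $P$ to $Q$ outside the zeros, equal to $u_Q^{-1}\circ u_P=z+O(1/z)$ near $\infty$. Being injective, it extends to a M\"obius map, which must be the identity. So $P=Q$.

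The image of $\CC$ is nonempty, and it is open in $\Lambda$ by Proposition \ref{local}. Since $\Lambda$ is connected, it remains to show that the image is closed. Let $P_q\in\CC$ and $\Pi(P_q)\to\lambda\in\Lambda$. Choose $\kappa>0$ such that all $\Im\alpha_a$ and $\tau_b$ exceed $2\kappa$ along the sequence.

\emph{The zeros are bounded.} In the rectified zones, the half-disks of radius $\kappa$ about the ends are disjoint. Together they extend $u_{P_q}^{-1}(u)=u+O(1/u)$ to a univalent function on $|u|>r$ which omits the zeros, where $r^{1-d}=(d-1)\kappa$. By Koebe's theorem \cite[Chapter 1]{Po}, every value omitted by such a function has modulus at most $2r$. Passing to a subsequence, we may assume that each zero converges.

\emph{The zeros do not collide.} Suppose that the zeros with a given limit form a cluster of at least two points, with total multiplicity $N$ and diameter $\eta_q\to0$. Substitute $z=\zeta+\eta_qx$, with $\zeta$ in the cluster. Along a subsequence, $\eta_q^{N-1}dz/P_q$ tends to a nonzero multiple of $dx/Q(x)$, where $Q$ has degree $N$ and at least two distinct zeros. The residues of $dz/P_q$ are bounded by \eqref{linear}, so those of $dx/Q$ vanish. Then $1/Q$ has a rational primitive with a zero of order $N-1$ at $\infty$ and at most $N-2$ poles, counted with multiplicity. This is impossible. Hence $P_q\to P$ in $M$.

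\emph{The limit lies in $\CC$.} Let $I$ index the zeros to the left of a homoclinic separatrix of $P$, so that $\Im\rho_I(P_q)\to0$. A vertical segment of positive length which joins two points on separatrices of $P_q$ must cross a strip, and so is longer than $2\kappa$. By Lemma \ref{hom}, $\rho_I(P_q)$ is therefore real for large $q$. Proposition \ref{local}, applied to the class of $P$, shows that $P_q$ and $P$ lie in the same class, with matching numberings. Thus $P\in\CC$, and its invariants are $\Pi(P)=\lambda$.
\end{proof}

\end{document}
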